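\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{ndef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\pc{\mathtt{P_c}}
\def\pp{\mathtt{P}_{\mathtt c}^{\rm(PPP)}}
\def\sinr{\mathtt{SINR}}
\def\V{\mathcal{V}}
\def\G{\mathcal{G}}
\def\dd{\,{\rm d}}
\def\matern{Mat\'ern}

\title{When Does Clustering Improve Coverage? Sharp Results for User-Centric $K$-Tier HetNets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poisson cluster models of heterogeneous cellular networks (HetNets) have exact coverage formulas under Rayleigh fading, but their main qualitative predictions rest on numerical evaluation. We study the $K$-tier model of Saha, Afshang and Dhillon, in which users cluster around Poisson base stations (BSs), with arbitrary fading, shadowing, noise and closed access tiers. We show that the coverage gain over an independently placed user is the integral of an explicit function of the user distribution against a positive weight that depends only on the network. This function determines exactly when one user distribution is better than another in every network. In particular, coverage decreases with the cluster size in every network if and only if the user density is radially non-increasing, which covers the Thomas and \matern\ cases. We also obtain the exact criteria for interference-limited Rayleigh networks. Finally, we consider clustered BS tiers under Rayleigh fading. For radially non-increasing offspring densities, we prove the observed loss of coverage for independent users. We show that the observed gain for co-clustered users can fail: for large Thomas clusters, it becomes a loss once the clustered tier's share of the effective BS density exceeds $2/\min(\alpha,4)$, where $\alpha$ is the path loss exponent.
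\end{abstract}

\section{Introduction}
Mobile traffic concentrates in hotspots, and operators install small cells to serve them. The users of a HetNet are therefore correlated with its BSs. The classical stochastic geometry models \cite{abg,dgba,jo} place the BSs according to Poisson point processes (PPPs) and the users independently, so they omit this correlation. Poisson cluster processes (PCPs) restore it and still give exact coverage formulas. These formulas are nested integrals, from which it is hard to tell even whether the correlation helps. A BS near the user can be a strong server, but it is a strong interferer whenever another BS is selected. The goal of this paper is to determine exactly when the first effect prevails.

\subsection{Related Works}
Saha, Afshang and Dhillon \cite{sad} introduced a $K$-tier model with users clustered around Poisson BSs. Their main theorem gives the coverage probability under Rayleigh fading. They proved that it tends to the coverage $\pp$ of an independent user as the clusters grow. For Thomas and \matern\ clusters, they observed numerically that it exceeds $\pp$, decreases with the cluster size, and increases with the small cell power. Similar trends in the cluster size were reported for millimeter wave networks in \cite{wtg}.

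Later work allowed the BSs themselves to be clustered \cite{ad,sad3gpp}. For association by average power and Rayleigh fading, Miyoshi \cite{miyoshi} computed the coverage of one PCP tier, and Saha, Dhillon, Miyoshi and Andrews \cite{unified} treated any mixture of PPP and PCP tiers. The meta distribution \cite{meta} of that model was studied in \cite{sadmeta}. The numerical results of \cite{unified,sadmeta} place independent users below the PPP baseline and users who share cluster centers with the BSs above it, with both approaching the baseline as the clusters grow. To our knowledge, none of these orderings has been proved.

The closest rigorous comparison is due to Madhusudhanan \emph{et al.} \cite{madhu}. They used a scaling argument to show that multiplying the density of a PPP by a non-increasing radial function improves the signal-to-interference ratio in the stochastic order. Our coupling also uses scaling, but a PPP with one added point is not Poisson, so their theorem does not apply. Orderings of the interference alone \cite{lee} do not suffice either, because the serving link changes together with the interference.

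\subsection{Contributions and Outcomes}
\subsubsection{Coverage under Arbitrary Fading}
Theorem~\ref{th:main} removes the Rayleigh assumption from the coverage theorem of \cite{sad} and separates the user distribution from the rest of the network:
\[
\pc=\pp+\int_0^\infty D(r)\,w(r)\dd r .
\]
Here $D$ is an explicit function of the user distribution, and $w$ depends only on the network. The main point is that $w$ is always positive. Theorem~\ref{th:order} is the converse: a comparison of two user distributions holds in every network only if their functions $D$ are ordered. This gives necessary and sufficient conditions for the cluster size trends observed in \cite{sad} (Corollary~\ref{cor:trends}). Theorem~\ref{th:ray} gives the corresponding conditions for interference-limited Rayleigh networks.

\subsubsection{Clustered BS Tiers}
In the model of \cite{unified}, we prove the ordering for independent users when the offspring densities are radially non-increasing (Theorem~\ref{th:type1}). We disprove the ordering for co-clustered users and find the threshold at which it reverses for large Thomas clusters (Theorem~\ref{th:type2}). Neither of the observed monotonicity trends holds for all parameters in that model.

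\subsubsection{System Design Insights}
If the user density falls off with the distance from a small cell, the independent user model is pessimistic under every fading law. This guarantee is lost if users keep a minimum distance from the small cell. Under Rayleigh fading, such clusters have lower coverage than independent users once they are scaled up sufficiently (Proposition~\ref{prop:guard}).

\section{System Model}\label{sec:model}
\subsection{BS Deployment}
We use the model of \cite{sad} with more general channels. The BSs of tier $k\in\{1,\dots,K\}$ transmit with power $P_k$. Its open and closed access BSs form homogeneous PPPs in $\mathbb R^2$ with densities $\lambda_k$ and $\lambda_k'$. All these processes are independent.

\subsection{User Distribution}
The typical user is at the origin and belongs to a cluster centered at an open access BS of tier $i$, where $\lambda_i>0$. By Slivnyak's theorem, the user sees the PPPs above and one additional BS, the cluster center, at an independent distance $Y_0$. This distance has an arbitrary probability density function (PDF) $f_{Y_0}$ and cumulative distribution function (CDF) $F_{Y_0}$. The density of the user's offset from the center, averaged over the circle of radius $r$, is $f_{Y_0}(r)/(2\pi r)$.

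In a \emph{Thomas} cluster the offset is Gaussian with variance $\sigma^2$ per coordinate. In a \emph{\matern} cluster it is uniform on a disc of radius $R$. We vary the cluster size by replacing $Y_0$ with $\zeta Y_0$, $\zeta>0$. An \emph{independent user} sees the same PPPs without the additional BS.

\subsection{Channel Model and User Association}
The power received from a tier $k$ BS at $\mathbf y$, before fading, is $P_k\V_k\|\mathbf y\|^{-\alpha}$, where $\alpha>2$. Put $\beta=\alpha/2$ and $\delta=2/\alpha$. The shadowing gains $\V_k>0$ are independent across links, identically distributed within a tier, and satisfy $\E\V_k^\delta<\infty$. The shadowing gain of the cluster center is denoted by $\V_0$.

The user connects to the open access BS for which this power is largest. The serving link has fading gain $h\ge0$, and every other link has a gain distributed as $h'\ge0$. The gains are independent of each other and of the locations and shadowing. We assume only that neither $h$ nor $h'$ is almost surely zero and that $\E(h')^\delta<\infty$, which makes the interference finite. \emph{Rayleigh fading} means $h,h'\sim\exp(1)$. The noise power is $N_0\ge0$.

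\begin{ndef}[Coverage probability]
For a threshold $\tau>0$, the coverage probability is $\pc=\Pb(\sinr>\tau)$, where $\sinr$ is the signal-to-interference-plus-noise ratio. We write $\pc(\zeta)$ to display the cluster size, and $\pp$ for an independent user. A \emph{network} is a choice of all the parameters and channel laws above, including $\tau$, except the law of $Y_0$.
\end{ndef}

\section{Equivalent Network and Coupling}
This section reduces the network to the half line and proves the comparison on which the main theorem rests. We use two standard identities for a PPP $\Phi$ with intensity measure $\mu$ \cite{lp}. The probability generating functional (PGFL) is $\E\prod_{x\in\Phi}v(x)=\exp\int(v-1)\dd\mu$, valid if $0\le v\le1$ or if $v\ge1$. The Mecke formula is $\E\sum_{x\in\Phi}F(x,\Phi)=\int\E F(x,\Phi\cup\{x\})\,\mu({\rm d}x)$, valid for $F\ge0$.

\subsection{Equivalent Network}
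The next two lemmas are routine. They use the known projection of a HetNet onto the half line \cite{madhu,bk} and the distance ratios of \cite{gh}. Define
\[
\Lambda=\pi\sum_k\lambda_kP_k^\delta\E\V_k^\delta,\qquad
\kappa=\frac{\pi}{\Lambda}\sum_k\lambda_k'P_k^\delta\E\V_k^\delta,\qquad
\nu=N_0\Lambda^{-\beta},\qquad Q=\Lambda(P_i\V_0)^{-\delta}.
\]
Let $\Pi$ and $\Pi'$ be independent PPPs on $(0,\infty)$ with rates $1$ and $\kappa$. For $u>0$, list $\Pi\cup\{u\}$ as $T_1<T_2<\cdots$ and set
\begin{equation}\label{eq:W}
W(u)=\sum_{n\ge2}h_n\Big(\frac{T_1}{T_n}\Big)^\beta+I\,T_1^\beta,\qquad I=\nu+\sum_{t\in\Pi'}h_t\,t^{-\beta},
\end{equation}
where all the gains are independent copies of $h'$. Define $W(\infty)$ in the same way from $\Pi$ alone.

\begin{lemma}\label{lem:equiv}
The $\sinr$ of the clustered user is distributed as $h/W(U)$, where $U=QY_0^2$. That of an independent user is distributed as $h/W(\infty)$.
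\end{lemma}
\begin{proof}
Map a BS to $t=\Lambda(P_k\V_k)^{-\delta}\|\mathbf y\|^2$, so that its power before fading is $\Lambda^\beta t^{-\beta}$. The mean numbers of open and closed access BSs mapped into $(0,x)$ are $x$ and $\kappa x$. By the mapping theorem, the images are $\Pi$ and $\Pi'$. The cluster center is mapped to $U$, and the serving BS to $T_1$.
\end{proof}

\begin{lemma}\label{lem:LT}
For $z\ge0$, let $\varphi_z(s)=\E\exp(-zh's^{-\beta})$ and
\[
c(z)=1+\int_1^\infty(1-\varphi_z(s))\dd s,\qquad b(z)=c(z)+\kappa\int_0^\infty(1-\varphi_z(s))\dd s,\qquad \psi_z(t)=e^{-b(z)t-z\nu t^\beta}.
\]
Then
\begin{equation}\label{eq:LT}
\E e^{-zW(u)}=\psi_z(u)+\int_0^u\psi_z(t)\,\varphi_z(u/t)\dd t,\qquad \E e^{-zW(\infty)}=\int_0^\infty\psi_z(t)\dd t .
\end{equation}
\end{lemma}
\begin{proof}
The variable $T_1$ equals $u$ with probability $e^{-u}$ and has density $e^{-t}$ on $(0,u)$. Given $T_1=t$, the PGFL shows that $\Pi\cap(t,\infty)$, $\Pi'$ and the noise together contribute the factor $e^t\psi_z(t)$. If $t<u$, the point $u$ contributes the further factor $\varphi_z(u/t)$. For $W(\infty)$, this point is absent.
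\end{proof}

\subsection{Users on a Circle and Users in a Disc}
Let
\begin{equation}\label{eq:p}
p(r)=\Pb\big(h>\tau W(Qr^2)\big),\qquad \bar p(r)=\frac2{r^2}\int_0^rp(y)\,y\dd y .
\end{equation}
Thus $p(r)$ is the coverage of a user at distance $r$ from the cluster center, and $\bar p(r)$ is the coverage in a \matern\ cluster of radius $r$. Both are determined by \eqref{eq:LT} and the laws of $h$ and $Q$.

\begin{lemma}\label{lem:limits}
Both $p(r)$ and $\bar p(r)$ tend to $\Pb(h>0)$ as $r\to0$, and to $\pp$ as $r\to\infty$.
\end{lemma}
\begin{proof}
We may attach the interfering gains to the points rather than to their ranks. For $u<\min\Pi$, the variable $W(u)$ is then $u^\beta$ times a finite quantity that does not depend on $u$. For $u>\min\Pi$, it equals $W(\infty)+h'(T_1/u)^\beta$, which decreases to $W(\infty)$. Bounded convergence gives the limits of $p$, and hence those of $\bar p$.
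\end{proof}

The function $p$ need not be monotone, since moving an interfering cluster center away helps the user. The following weaker property always holds.

\begin{lemma}[Coupling]\label{lem:coupling}
In every network, $p(r)<\bar p(r)$ for all $r>0$.
\end{lemma}
\begin{proof}
Condition on $Q$ and put $m=Qr^2$. In a \matern\ cluster of radius $r$, the point $U$ is uniform on $(0,m)$. We couple $W(U)$ with $W(m)$.

Condition on $\Pi$ having $n$ points in $(0,m)$. The points of $\Pi\cup\{U\}$ in this interval are then $n+1$ independent uniform points, independent of $\Pi\cap(m,\infty)$. Multiply these $n+1$ points by $m/T_{n+1}$ and leave the others fixed. The largest moves to $m$, and the remaining $n$ become independent uniform points in $(0,m)$. After averaging over $n$, the new configuration therefore has the law of $\Pi\cup\{m\}$.

This operation preserves the order of the points and increases $T_1$. It leaves $T_1/T_j$ unchanged for $j\le n+1$ and increases it for $j>n+1$. With the same gains and the same $I$, \eqref{eq:W} gives $W(U)\le W(m)$.

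For strictness, consider the event $n=0$. There $W(U)=U^\beta Z$ and $W(m)=m^\beta Z$, where $Z=I+\sum_{j\ge2}h_jT_j^{-\beta}$. The variables $Z$, $U$ and $h$ are independent, and $Z$ is finite with unbounded support. Hence $0<h\le\tau m^\beta Z$ has positive probability. Since $U$ can be arbitrarily small, so does $\tau W(U)<h\le\tau W(m)$.
\end{proof}

\section{Coverage Probability Analysis}
\subsection{Coverage Probability}
The user distribution enters through the following function.

\begin{ndef}[Excess mass]
The excess mass function of a clustered user is
\[
D(r)=F_{Y_0}(r)-\frac r2f_{Y_0}(r),\qquad r>0 .
\]
For an independent user we set $D\equiv0$.
\end{ndef}

In words, $D(r)$ is the user mass in the disc of radius $r$, less the mass that the disc would hold at its boundary density. For a radially non-increasing density, it is the excess mass of \cite{ms} at that density level, and also the mixing distribution in Khinchine's representation of the density by uniform discs \cite{dj}. In general, it can be negative.

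\begin{theorem}[Coverage probability]\label{th:main}
Fix any network, and let $w(r)=\frac2r\big(\bar p(r)-p(r)\big)$, with $p$ and $\bar p$ as in \eqref{eq:p}. Then $w(r)>0$ for all $r>0$, and $\int_0^\infty w(r)\dd r=\Pb(h>0)-\pp$. For every user distribution and every $\zeta>0$,
\begin{equation}\label{eq:main}
\pc(\zeta)=\pp+\int_0^\infty D(r/\zeta)\,w(r)\dd r ,
\end{equation}
and the integral converges absolutely.
\end{theorem}
\begin{proof}
Positivity is Lemma~\ref{lem:coupling}. The function $\bar p$ is locally absolutely continuous, with $\bar p\,'=-w$ almost everywhere. By Lemma~\ref{lem:limits}, $\int_y^\infty w=\bar p(y)-\pp$, and letting $y\to0$ gives the total mass. By Tonelli's theorem and the definition of $w$,
\[
\int_0^\infty F_{Y_0}(r)w(r)\dd r=\E\bar p(Y_0)-\pp,\qquad
\int_0^\infty\frac r2f_{Y_0}(r)w(r)\dd r=\E\bar p(Y_0)-\E p(Y_0).
\]
Both integrals are finite and have non-negative integrands. Since $\pc=\E p(Y_0)$, their difference gives \eqref{eq:main} for $\zeta=1$. The excess mass function of $\zeta Y_0$ is $D(\cdot/\zeta)$, which gives the general case.
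\end{proof}

\subsection{Comparison of User Distributions}
By Theorem~\ref{th:main}, a larger excess mass gives a larger coverage probability. No other comparison is valid in all networks.

\begin{theorem}[Complete comparison]\label{th:order}
Consider two users, each clustered or independent, with excess mass functions $D_1$ and $D_2$. Fix $\alpha_0>2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $D_1\ge D_2$ almost everywhere.
\item[(ii)] In every network, the coverage of user $1$ is at least that of user $2$.
\item[(iii)] This inequality holds in every single-tier open access network with $\alpha=\alpha_0$, no noise, no shadowing, and identically distributed $\{0,1\}$-valued fading gains.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{th:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i), see Appendix~\ref{app:order}.
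\end{proof}

\begin{cor}[Effect of clustering]\label{cor:trends}
Fix the law of $Y_0$.
\begin{enumerate}
\item[(a)] We have $\pc\ge\pp$ in every network if and only if $F_{Y_0}(r)/r^2$ is non-increasing. In that case, $\pc(\zeta)>\pp$ for all $\zeta$.
\item[(b)] The function $\pc(\zeta)$ is non-increasing in every network if and only if $f_{Y_0}(r)/r$ agrees almost everywhere with a non-increasing function. In that case, $\pc(\zeta)$ decreases strictly from $\Pb(h>0)$ to $\pp$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) By Theorem~\ref{th:order}, the property is equivalent to $D\ge0$ almost everywhere. Now use $(F_{Y_0}(r)/r^2)'=-2D(r)/r^3$. A CDF cannot be proportional to $r^2$ on $(0,\infty)$, so $D$ is not almost everywhere zero. Strictness follows from $w>0$.

(b) By Theorem~\ref{th:order}, the property holds if and only if, for each $\zeta>1$, $D(r/\zeta)\le D(r)$ almost everywhere. This means that $D'\ge0$ in the sense of distributions. In that sense, $D'=-\frac{r^2}{2}(f_{Y_0}(r)/r)'$, which proves the equivalence. If $D$ is monotone and $D(\cdot/\zeta)=D$ almost everywhere for some $\zeta>1$, then $D$ is constant. So is $f_{Y_0}(r)/r$, which is impossible. Strictness again follows from $w>0$, and the limits follow from Lemma~\ref{lem:limits}.
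\end{proof}

\begin{cor}[Thomas and \matern\ clusters]
For Thomas and \matern\ clusters, respectively,
\[
D(r)=1-\Big(1+\frac{r^2}{2\sigma^2}\Big)e^{-r^2/(2\sigma^2)}\qquad\text{and}\qquad D(r)=\mathbf 1(r>R).
\]
In every network, their coverage exceeds $\pp$ and is strictly decreasing in $\sigma$ or $R$. If all BSs are in open access, it is also non-decreasing in the power $P_i$.
\end{cor}
\begin{proof}
The formulas follow from the definition, and both densities satisfy the conditions of Corollary~\ref{cor:trends}. With open access, $\kappa=0$. Raising $P_i$ does not increase $\Lambda P_i^{-\delta}$, and lowering this quantity has the same effect on $U$ as lowering $\zeta$. Nor does it increase $\nu$, and $W$ is increasing in $\nu$.
\end{proof}

\begin{remark}
The coupling in Lemma~\ref{lem:coupling} works for every value of the fading gains. It therefore also orders the conditional coverage probabilities given the locations and the shadowing. The proof of Theorem~\ref{th:main} then yields \eqref{eq:main}, with a weight $w\ge0$, for every value of the meta distribution. Hence $D_1\ge D_2$ orders the meta distributions as well.
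\end{remark}

\subsection{Rayleigh Fading}
Theorem~\ref{th:order} uses the freedom to choose the fading law, so it does not identify the conditions needed under Rayleigh fading alone. For this case, let $S\ge1$ be an independent random variable with
\begin{equation}\label{eq:S}
\Pb(S>s)=1-\varphi_\tau(s)=\frac{\tau}{\tau+s^\beta},\qquad s\ge1 .
\end{equation}
Write $c$, $b$ and $\psi$ for $c(\tau)$, $b(\tau)$ and $\psi_\tau$, and note that $\E S=c\le b$. Since $\pc=\E e^{-\tau W(U)}$, Lemma~\ref{lem:LT} gives
\begin{equation}\label{eq:ray}
\pc(\zeta)=\pp+\E\Big[\psi(\zeta^2U)-\int_{\zeta^2U/S}^\infty\psi(t)\dd t\Big],\qquad \pp=\int_0^\infty\psi(t)\dd t .
\end{equation}
This is the coverage probability of \cite[Theorem~1]{sad} with the sum over the tiers carried out.

\begin{theorem}[Rayleigh fading]\label{th:ray}
Let $L(x)=\E e^{-xY_0^2}$, and consider all networks with Rayleigh fading and $N_0=0$.
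\begin{enumerate}
\item[(a)] We have $\pc\ge\pp$ in all of them if and only if $xL(x)$ is non-decreasing on $(0,\infty)$.
\item[(b)] The function $\pc(\zeta)$ is non-increasing in all of them if and only if $-x^2L'(x)$ is non-decreasing on $(0,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $X=bQ\zeta^2$, $\ell_0=L$ and $\ell_1(x)=-xL'(x)$. Both functions are continuous with values in $[0,1]$. By \eqref{eq:ray},
\[
\pc(\zeta)-\pp=\E\Big[\ell_0(X)-\frac{\ell_0(X/S)}b\Big],\qquad
-\frac\zeta2\frac{{\rm d}\pc(\zeta)}{{\rm d}\zeta}=\E\Big[\ell_1(X)-\frac{\ell_1(X/S)}b\Big].
\]
If $x\ell_j(x)$ is non-decreasing, then $\ell_j(X/S)\le S\ell_j(X)$. The corresponding expectation is then at least $(1-c/b)\E\ell_j(X)\ge0$.

Conversely, fix $x>0$ and $s>1$. Take one open access tier without shadowing, set $\tau=s^\beta$, and choose the density so that $X=x$. As $\beta\to\infty$, \eqref{eq:S} shows that $S\to s$ in distribution and $b=c\to s$. Non-negativity of the expectation gives $\ell_j(x)\ge\ell_j(x/s)/s$ in the limit. Thus $x\ell_j(x)$ is non-decreasing.
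\end{proof}

\subsection{Asymptotic Analysis of Coverage}
The trends can fail without any special choice of $\alpha$, $\tau$ or the fading law. The next result applies in every network of \cite{sad}, for instance to users spread uniformly on an annulus.

\begin{prop}[Clustering can reduce coverage]\label{prop:guard}
Assume Rayleigh fading, $\E\V_0<\infty$ and $\E Y_0^{-\alpha}<\infty$. Then
\[
\lim_{\zeta\to\infty}\zeta^\alpha\big(\pc(\zeta)-\pp\big)=-\tau\,\E[U^{-\beta}]\int_0^\infty t^\beta\psi(t)\dd t<0 .
\]
\end{prop}
\begin{proof}
The assumptions give $\E U^{-\beta}<\infty$. Multiply the expectation in \eqref{eq:ray} by $\zeta^\alpha$. Its first term becomes $\E[U^{-\beta}(\zeta^2U)^\beta\psi(\zeta^2U)]$, which tends to zero by dominated convergence. The subtracted term becomes $\int_0^\infty\psi(t)\,\zeta^\alpha\,\Pb(S>\zeta^2U/t)\dd t$. The function $y^\beta\Pb(S>y)$ is bounded on $(0,\infty)$ and tends to $\tau$ at infinity. Dominated convergence now gives the limit.
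\end{proof}

\section{Clustered BS Tiers}\label{sec:pcp}
We now turn to the model of \cite{unified,sadmeta}, with Rayleigh fading, open access, no shadowing and a common threshold $\tau$. Each tier is either a PPP or a PCP, and the tiers are independent. In a PCP tier $k$, each point of a homogeneous parent PPP has a Poisson number of BSs with mean $\bar m_k$. Their offsets are independent with PDF $f_k$.

Let $\lambda_k$ be the mean BS density of tier $k$, and define its share of the effective density as
\[
a_k=\frac{\lambda_kP_k^\delta}{\sum_j\lambda_jP_j^\delta}.
\]
The baseline $\pp$ refers to PPP tiers with the same densities and powers. A \emph{Type~1} user is independent of the BSs. A \emph{Type~2} user belongs to a cluster of a PCP tier $q$. It sees one additional BS cluster of that tier, whose parent has PDF $f_q$.

\subsection{Type 1 Users}
\begin{theorem}\label{th:type1}
Suppose that at least one tier is a PCP and that every $f_k$ is a non-increasing function of the distance from the origin. Then a Type~1 user has $\pc<\pp$ for all $\alpha>2$, $\tau>0$ and $N_0\ge0$.
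\end{theorem}
\begin{proof}
See Appendix~\ref{app:type1}.
\end{proof}

The loss need not shrink monotonically as the clusters grow, at least for large path loss exponents.

\begin{prop}\label{prop:type1}
Consider a single \matern\ tier with fixed density, fixed $\bar m$ and $N_0=0$. There are $\alpha$, $\tau$ and radii $R_1<R_2$ such that the Type~1 coverage is smaller at $R_2$ than at $R_1$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:nonmono}.
\end{proof}

\subsection{Type 2 Users}
\begin{theorem}\label{th:type2}
Let tier $q$ be a Thomas process with parameter $\sigma$, let the other tiers be PPPs, and let $N_0=0$. Put $\eta=\min(\alpha,4)$. Let $\Delta(\sigma)=\sigma^{-\eta}$ if $\alpha\ne4$, and $\Delta(\sigma)=\sigma^{-4}\log\sigma$ if $\alpha=4$. With the other parameters fixed, there is a constant $C>0$ such that the Type~2 coverage satisfies
\[
\lim_{\sigma\to\infty}\frac{\pc-\pp}{\Delta(\sigma)}=C\Big(1-\frac{\eta\,a_q}2\Big).
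\]
Hence, for all large $\sigma$, we have $\pc>\pp$ if $a_q<2/\eta$, and $\pc<\pp$ if $a_q>2/\eta$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:type2}.
\end{proof}

\begin{remark}
The case $a_q>2/\eta$ includes every single-tier network. In this case both user types approach the baseline from below, so the Type~2 coverage is not non-increasing in $\sigma$. Since coverage is the mean of the meta distribution, the Type~2 ordering of meta distributions observed in \cite{sadmeta} also fails. The result concerns large $\sigma$ and does not contradict the curves computed at particular cluster sizes in \cite{unified,sadmeta}.
\end{remark}

\section{Conclusion}
For users clustered around Poisson BSs, the excess mass function determines every coverage comparison that is valid in all networks. This proves the trends observed in \cite{sad} under arbitrary fading, and identifies exactly the user distributions for which the cluster size trends always hold. For clustered BS tiers under Rayleigh fading, independent users lose coverage whenever the offspring densities are radially non-increasing. Co-clustered users can gain or lose.

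Two questions remain open. We have proved Theorem~\ref{th:type1} only for the coverage probability under Rayleigh fading, and we do not know whether it extends to all fading laws or to the meta distribution. For Rayleigh networks with noise, Corollary~\ref{cor:trends} gives sufficient conditions and Theorem~\ref{th:ray} gives necessary ones, but we have not determined the exact conditions.

\appendix
\subsection{Proof of Theorem~\ref{th:order}}\label{app:order}
Assume (iii). The idea is to weight the law of $W$ so that the serving BS and the additional interferers responsible for an outage all lie near one chosen distance. This recovers $D$ at that distance.

\emph{Step 1: Smoothing.} Let the gains be Bernoulli with mean $\varepsilon$, and let $Y_j$ be the distance of user $j$ from its cluster center. If the BS density is $\lambda$, then $U=\pi\lambda Y_j^2$ and $\pc=\varepsilon\,\Pb(W(U)<1/\tau)$.

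Let $V$ be an independent random variable whose PDF $f_V$ is continuous with compact support in $(0,\infty)$. For $m>0$, put $W_j=W(mVY_j^2)$. Applying (iii) with $\pi\lambda=mV$ and averaging over $V$ shows that $W_1$ is stochastically smaller than $W_2$. Therefore
\begin{equation}\label{eq:mom}
\E[W_1^ne^{\theta W_1}]\le\E[W_2^ne^{\theta W_2}]\qquad\text{for all } m>0,\ \theta>0,\ n\ge1 .
\end{equation}
Let $G_j$ be the CDF of $VY_j^2$, and let $\gamma_j(x)=xG_j'(x)=\E[(x/Y_j^2)f_V(x/Y_j^2)]$. The function $\gamma_j$ is bounded and continuous. Conditioning on $V$ instead of $Y_j$ gives
\begin{equation}\label{eq:smooth}
G_j(1)-\gamma_j(1)=\E D_j(V^{-1/2}).
\end{equation}
For an independent user, take $W_j=W(\infty)$ and $G_j=\gamma_j=0$. We omit the index $j$ in the next two steps.

\emph{Step 2: Exponential moments.} Put
\[
\rho_\theta(s)=\varepsilon\big(e^{\theta s^{-\beta}}-1\big),\qquad c_\theta=1-\int_1^\infty\rho_\theta(s)\dd s .
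\]
The function $c_\theta$ is smooth and concave, with $c_0=1$ and $c_\theta'<0$. It thus has a unique zero $\theta_*>0$, and $\rho_{\theta_*}$ is a PDF on $(1,\infty)$. For $0<\theta<\theta_*$, the proof of Lemma~\ref{lem:LT} applies with $z=-\theta$ and $\varphi_z=1+\rho_\theta$. Averaging over the position of the cluster center gives
\begin{equation}\label{eq:mgf}
\E e^{\theta W}=\int_0^\infty e^{-c_\theta t}\Big[\frac{\gamma(t/m)}t+B_\theta(t/m)\Big]\dd t<\infty,
\end{equation}
where
\[
B_\theta(x)=1-G(x)+\int_1^\infty\rho_\theta(s)\,\gamma(xs)\,\frac{{\rm d}s}s .
\]
The function $B_\theta$ is continuous in $x$. It and each of its $\theta$-derivatives are bounded uniformly in $x>0$ and $\theta\in[0,\theta_*]$.

\emph{Step 3: Localization.} Differentiate \eqref{eq:mgf} $n$ times in $\theta$, with $m$ fixed. For $l\ge1$, the derivative $\partial_\theta^le^{-c_\theta t}$ is $e^{-c_\theta t}$ times a polynomial in $t$ with bounded coefficients, no constant term, and leading term $|c_\theta'|^lt^l$. Every term except one is therefore bounded by a constant times $\int_0^\infty t^le^{-c_\theta t}\dd t$ for some $0\le l\le n-1$. Hence
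\[
\E[W^ne^{\theta W}]=|c_\theta'|^n\int_0^\infty t^ne^{-c_\theta t}B_\theta(t/m)\dd t+O(c_\theta^{-n}),
\]
uniformly in $m$. Now choose $m=n/c_\theta$ and let $\theta\uparrow\theta_*$. If $\Gamma_{n+1}$ is a gamma variable with shape $n+1$ and unit scale, then
\[
\frac{c_\theta^{n+1}}{n!\,|c_\theta'|^n}\,\E[W^ne^{\theta W}]\longrightarrow\E B_{\theta_*}(\Gamma_{n+1}/n).
\]
The right side tends to $B_{\theta_*}(1)$ as $n\to\infty$. The normalization is the same for both users, so \eqref{eq:mom} gives $B_{1,\theta_*}(1)\le B_{2,\theta_*}(1)$.

\emph{Step 4: The limit $\varepsilon\to0$.} In this limit, $\theta_*\to\infty$. Fix $1<s_1<s_2$. Since $\rho_{\theta_*}$ is a decreasing PDF, $\rho_{\theta_*}(s_1)\le1/(s_1-1)$. Also $\rho_{\theta_*}(s_2)/\rho_{\theta_*}(s_1)\to0$, so $\rho_{\theta_*}(s_2)\to0$. Since $s^\beta\rho_{\theta_*}(s)$ is decreasing,
\[
\int_{s_2}^\infty\rho_{\theta_*}(s)\dd s\le\frac{s_2\,\rho_{\theta_*}(s_2)}{\beta-1}\longrightarrow0 .
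\]
Thus $\rho_{\theta_*}$ concentrates at $1$, and $B_{j,\theta_*}(1)\to1-G_j(1)+\gamma_j(1)$. By \eqref{eq:smooth}, we obtain $\E D_1(V^{-1/2})\ge\E D_2(V^{-1/2})$. The PDF $f_V$ was arbitrary and the $D_j$ are locally integrable, so $D_1\ge D_2$ almost everywhere.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:type1}}\label{app:type1}
Scale tier $k$ by $(\Lambda/\pi)^{1/2}P_k^{-1/\alpha}$, and keep the symbol $f_k$ for the scaled PDF. Tier $k$ now has density $a_k$, and a BS at $\mathbf x$ has power $\Lambda^\beta(\pi\|\mathbf x\|^2)^{-\beta}$ before fading. Following \cite{miyoshi,unified}, condition on the parents. The BSs then form a PPP with intensity
\[
\xi(\mathbf x)=\sum_{k\ {\rm PPP}}a_k+\sum_{k\ {\rm PCP}}\bar m_k\sum_{\mathbf z}f_k(\mathbf x-\mathbf z),
\]
where $\mathbf z$ runs over the parents of tier $k$. Note that $\E\xi(\mathbf x)=1$.

Let $\xi^\circ(u)$ be the average of $\xi$ over the circle $\pi\|\mathbf x\|^2=u$. With $S$ as in \eqref{eq:S}, define
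\[
\chi_t(\mathbf x)=\Pb(tS>\pi\|\mathbf x\|^2),\qquad A(t)=\int\chi_t\,\xi,\qquad \G(t)=\E e^{-A(t)},\qquad \Xi_t(u)=\E\big[\xi^\circ(u)e^{-A(t)}\big].
\]
Then $\int\chi_t=ct$ and $\E A(t)=ct$. For a serving BS at $\pi\|\mathbf x\|^2=t$, the factor $e^{-A(t)}$ is the conditional probability that no BS is closer, multiplied by the Laplace transform of the interference. Hence
\begin{equation}\label{eq:cox}
\pc=\int_0^\infty e^{-\tau\nu t^\beta}\,\Xi_t(t)\dd t .
\end{equation}
Moreover, $A(t)=\E_S\int_0^{tS}\xi^\circ(u)\dd u=\int_0^t\E_S[S\xi^\circ(vS)]\dd v$. The chain rule and Tonelli's theorem give
\begin{equation}\label{eq:balance}
1-\G(T)=\int_0^T\E[S\,\Xi_t(tS)]\dd t .
\end{equation}

Put $\phi_{k,t}=1-\exp(-\bar m_kf_k*\chi_t)$. The parents of tier $k$ have density $a_k/\bar m_k$, so the Mecke formula gives
\begin{equation}\label{eq:Xi}
\Xi_t(\pi\|\mathbf x\|^2)=\G(t)\Big[1-\sum_{k\ {\rm PCP}}a_k\,(f_k*\phi_{k,t})(\mathbf x)\Big].
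\end{equation}
It is a classical fact that a convolution of non-negative radially non-increasing functions is radially non-increasing. Indeed, such functions are mixtures of indicators of centered discs, and the overlap of two discs does not increase as their centers separate. So each $f_k*\phi_{k,t}$ is radially non-increasing. It is also positive and integrable. Therefore $\Xi_t(u)$ is non-decreasing in $u$, and $\Xi_t(t)<\Xi_t(\infty)=\G(t)$.

Since $S\ge1$ is unbounded and has mean $c$, we get $c\,\Xi_t(t)<\E[S\,\Xi_t(tS)]$. By \eqref{eq:cox} and \eqref{eq:balance},
\[
c\,\pc<\int_0^\infty e^{-\tau\nu t^\beta}\dd\big(1-\G(t)\big)\le\int_0^\infty e^{-\tau\nu t^\beta}\dd\big(1-e^{-ct}\big)=c\,\pp .
\]
The second inequality holds because the integrand is non-increasing and, by Jensen's inequality, $\G(t)\ge e^{-ct}$.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:type1}}\label{app:nonmono}
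We first record a bound for networks with exactly one PCP tier, whose index we omit. Put $\mu=(1-e^{-\bar m})/\bar m$. Since $0\le f*\chi_t\le1$, concavity gives $\phi_t\ge\mu\bar m\,f*\chi_t$. By the PGFL,
\begin{equation}\label{eq:G}
\G(t)=\exp\Big(-(1-a)ct-\frac a{\bar m}\int\phi_t\Big)\le e^{-\mu ct}.
\end{equation}

Now let $a=1$, fix $s>1$, and set $\tau=s^\beta$. As $\beta\to\infty$, the function $\chi_t$ converges in $L^1$ to the indicator of the centered disc of area $st$. By \eqref{eq:cox}, \eqref{eq:Xi} and \eqref{eq:G}, the coverage at radius $R$ converges to $P(R)=\int_0^\infty\Xi_t(t)\dd t$, computed with this indicator as $\chi_t$. We use this $\chi_t$ from now on.

If $(\sqrt s-1)\sqrt{t/\pi}>2R$, then \eqref{eq:Xi} gives $\Xi_t(t)=e^{-\bar m}\G(t)$. The remaining values of $t$ form an interval of length $O(R^2)$, so
\[
P(R)=e^{-\bar m}\int_0^\infty\G(t)\dd t+O(R^2).
\]
As $R\to0$, we have $f*\chi_t\to\chi_t$ in $L^1$. Hence $\G(t)\to e^{-\mu st}$ and $P(R)\to P_*=e^{-\bar m}/(\mu s)$.

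For $t\in[1,2]$ and small $R$, the function $f*\chi_t$ lies in $[1/4,3/4]$ on an annulus whose area is at least a positive constant times $R$. On this annulus, $\phi_t-\mu\bar m\,f*\chi_t$ is bounded below by a positive constant, by strict concavity. Thus $\G(t)\le e^{-\mu st-C_1R}$ on $[1,2]$, for some $C_1>0$. Using \eqref{eq:G} for the other $t$, we get $P(R)\le P_*-C_2R+O(R^2)$ with $C_2>0$.

Choose $R_2$ with $P(R_2)<P_*$, and then $R_1<R_2$ with $P(R_1)>P(R_2)$. This strict inequality persists for all large finite $\beta$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:type2}}\label{app:type2}
Use the scaling of Appendix~\ref{app:type1} and omit the index $q$. For a parameter $\epsilon$ proportional to $\sigma^{-2}$,
\[
f(\mathbf x)=2\epsilon\,e^{-2\epsilon\pi\|\mathbf x\|^2},\qquad (f*f)(\mathbf x)=\epsilon\,e^{-\epsilon\pi\|\mathbf x\|^2}.
\]
Throughout, $\G$ is the Type~1 function in \eqref{eq:G}. Since $N_0=0$, we have $\pp=1/c$.

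\emph{Step 1: An exact identity.} For a Type~2 user, $\xi$ has the additional term $\bar mf(\mathbf x-\mathbf z_0)$, where $\mathbf z_0$ is independent with PDF $f$. Put $g_t=\int f\,(1-\phi_t)$. Averaging over $\mathbf z_0$ and using \eqref{eq:Xi} for the other BSs, we find that $\E e^{-A(t)}=\G(t)g_t$ and $\Xi_t(u)=\G(t)[g_t+H_t(u)]$, where
\[
H_t(\pi\|\mathbf x\|^2)=(f*\omega_t)(\mathbf x),\qquad \omega_t=\bar mf\,(1-\phi_t)-a\,g_t\,\phi_t .
\]
Formula \eqref{eq:cox} still holds. Since $\G(t)g_t\to0$ as $t\to\infty$, the argument for \eqref{eq:balance} gives $\int_0^\infty\E[S\,\Xi_t(tS)]\dd t=1$. Subtracting, we obtain
\begin{equation}\label{eq:diff}
c\,\pc-1=\int_0^\infty\G(t)\,\E\big[S\big(H_t(t)-H_t(tS)\big)\big]\dd t .
\end{equation}

\emph{Step 2: The leading term.} We have $0\le\phi_t\le\bar mf*\chi_t\le2\epsilon\bar mct$. Thus, for fixed $t$, the ratio $\phi_t/(\bar mf*\chi_t)$ tends to $1$ uniformly as $\epsilon\to0$, and $\G(t)\to e^{-ct}$. Write $\omega_t=\bar m(1-act)f+\epsilon\,e_t$, so that
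\[
\epsilon\,e_t=-\bar mf\phi_t+a(1-g_t)\phi_t+a(\bar mf*\chi_t-\phi_t)+a\bar m(ctf-f*\chi_t).
\]
Each term is $O(\epsilon(1+t))$ in the supremum norm, uniformly in $t$. For fixed $t$, the first three terms are $O(\epsilon^2)$. The last is bounded by a constant times $\epsilon\int\chi_t(\mathbf y)\min(1,\sqrt\epsilon\|\mathbf y\|)\dd\mathbf y$, which is $o(\epsilon)$. Therefore $\|e_t\|_\infty=O(1+t)$ uniformly in $\epsilon$, and $\|e_t\|_\infty\to0$ for each $t$.

The function $f*e_t$ is smooth and radial, so its gradient vanishes at the origin. Its second derivatives are $O(\epsilon\|e_t\|_\infty)$. Consequently,
\[
|(f*e_t)(\mathbf x)-(f*e_t)(\mathbf 0)|=O\big(\|e_t\|_\infty\min(1,\epsilon\pi\|\mathbf x\|^2)\big).
\]
Define $J(y)=\E[S(e^{-y}-e^{-yS})]$ and $M(y)=\E[S\min(1,yS)]$. We have shown that, uniformly in $t$,
\begin{equation}\label{eq:lead}
\E\big[S\big(H_t(t)-H_t(tS)\big)\big]=\epsilon\,\bar m(1-act)J(\epsilon t)+O\big(\epsilon\|e_t\|_\infty M(\epsilon t)\big).
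\end{equation}

\emph{Step 3: Integration.} The density of $S$ is bounded on $(1,\infty)$ and is asymptotic to $\tau\beta s^{-\beta-1}$. It follows that, as $y\to0$, $J(y)\sim j_0\,\varrho(y)$ and $M(y)=O(\varrho(y))$, where
\[
\big(\varrho(y),\,j_0\big)=
\begin{cases}
\big(y^{\beta-1},\ \tau\beta\int_0^\infty(1-e^{-v})v^{-\beta}\dd v\big),&1<\beta<2,\\
\big(y\log(1/y),\ 2\tau\big),&\beta=2,\\
\big(y,\ \E[S(S-1)]\big),&\beta>2 .
\end{cases}
\]
For $\beta<2$, substitute $v=ys$. For $\beta=2$, split the integral at $s=1/y$. For $\beta>2$, use $\E S^2<\infty$. In all three cases, $0<j_0<\infty$ and $\varrho(\epsilon t)/\varrho(\epsilon)\to t^{\eta/2-1}$.

Since $0\le J(\epsilon t)\le M(\epsilon t)\le(1+t)M(\epsilon)$, the integrand of \eqref{eq:diff} divided by $\epsilon\varrho(\epsilon)$ is $O((1+t)^2e^{-\mu ct})$, by \eqref{eq:G} and \eqref{eq:lead}. Dominated convergence gives
\[
\lim_{\epsilon\to0}\frac{c\,\pc-1}{\epsilon\,\varrho(\epsilon)}=\bar mj_0\int_0^\infty e^{-ct}(1-act)\,t^{\eta/2-1}\dd t=\frac{\bar mj_0\,\Gamma(\eta/2)}{c^{\eta/2}}\Big(1-\frac{\eta a}2\Big).
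\]
Finally, $\epsilon\varrho(\epsilon)$ is asymptotic to a positive multiple of $\Delta(\sigma)$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{abg} J.~G. Andrews, F.~Baccelli, and R.~K. Ganti, ``A tractable approach to coverage and rate in cellular networks,'' \emph{IEEE Trans. Commun.}, vol.~59, no.~11, 2011.
\bibitem{dgba} H.~S. Dhillon, R.~K. Ganti, F.~Baccelli, and J.~G. Andrews, ``Modeling and analysis of $K$-tier downlink heterogeneous cellular networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~30, no.~3, 2012.
\bibitem{jo} H.-S. Jo, Y.~J. Sang, P.~Xia, and J.~G. Andrews, ``Heterogeneous cellular networks with flexible cell association: A comprehensive downlink SINR analysis,'' \emph{IEEE Trans. Wireless Commun.}, vol.~11, no.~10, 2012.
\bibitem{sad} C.~Saha, M.~Afshang, and H.~S. Dhillon, ``Enriched $K$-tier HetNet model to enable the analysis of user-centric small cell deployments,'' arXiv:1606.06223, 2016.
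\bibitem{wtg} X.~Wang, E.~Turgut, and M.~C. Gursoy, ``Coverage in downlink heterogeneous mmWave cellular networks with user-centric small cell deployment,'' arXiv:1707.07035, 2017.
\bibitem{ad} M.~Afshang and H.~S. Dhillon, ``Poisson cluster process based analysis of HetNets with correlated user and base station locations,'' arXiv:1612.07285, 2016.
\bibitem{sad3gpp} C.~Saha, M.~Afshang, and H.~S. Dhillon, ``3GPP-inspired HetNet model using Poisson cluster process: Sum-product functionals and downlink coverage,'' arXiv:1705.01699, 2017.
\bibitem{miyoshi} N.~Miyoshi, ``Downlink coverage probability in cellular networks with Poisson-Poisson cluster deployed base stations,'' arXiv:1803.06172, 2018.
\bibitem{unified} C.~Saha, H.~S. Dhillon, N.~Miyoshi, and J.~G. Andrews, ``Unified analysis of HetNets using Poisson cluster process under max-power association,'' arXiv:1812.01830, 2018.
\bibitem{meta} M.~Haenggi, ``The meta distribution of the SIR in Poisson bipolar and cellular networks,'' arXiv:1506.01644, 2015.
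\bibitem{sadmeta} C.~Saha, M.~Afshang, and H.~S. Dhillon, ``Meta distribution of downlink SIR in a Poisson cluster process-based HetNet model,'' arXiv:2007.05997, 2020.
\bibitem{madhu} P.~Madhusudhanan, J.~G. Restrepo, Y.~Liu, T.~X. Brown, and K.~R. Baker, ``Stochastic ordering based carrier-to-interference ratio analysis for the shotgun cellular systems,'' arXiv:1110.3280, 2011.
\bibitem{lee} J.~Lee and C.~Tepedelenlioglu, ``Stochastic ordering of interferences in large-scale wireless networks,'' arXiv:1204.6341, 2012.
\bibitem{lp} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{bk} B.~B{\l}aszczyszyn and H.~P. Keeler, ``Equivalence and comparison of heterogeneous cellular networks,'' in \emph{Proc. IEEE PIMRC Workshops}, 2013.
\bibitem{gh} R.~K. Ganti and M.~Haenggi, ``Asymptotics and approximation of the SIR distribution in general cellular networks,'' arXiv:1505.02310, 2015.
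\bibitem{ms} D.~W. M\"uller and G.~Sawitzki, ``Excess mass estimates and tests for multimodality,'' \emph{J. Amer. Statist. Assoc.}, vol.~86, 1991.
\bibitem{dj} S.~Dharmadhikari and K.~Joag-Dev, \emph{Unimodality, Convexity, and Applications}. Academic Press, 1988.
\end{thebibliography}
\end{document}
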